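\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A nonlinear stochastic heat equation: a short proof of the
smoothness of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu, Nualart and Song on the
existence and smoothness of the density for a nonlinear stochastic heat
equation with nonhomogeneous noise. The theorem is false as stated, as
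two explicit examples show. We correct its nondegeneracy condition in a
way that retains every case covered by the original argument. The
Feynman-Kac formula and the H\"older regularity theory are replaced by
two applications of the one-dimensional It\^o formula.
\end{abstract}

\section{Introduction}

This note concerns the law of the solution of
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac12\Delta u+b(u)+\sigma(u)\dot W(t,x),
\qquad u(0,x)=u_0(x),\qquad t\ge0,\ x\in\R^d .
\end{equation}
The Gaussian noise $\dot W$ is white in time and has a continuous,
possibly unbounded, spatial covariance $q(x,y)$. The question is whether
$u(t,x)$ has a smooth density for every $t>0$ and every $x$ when $\sigma$
is allowed to vanish. The closest earlier results are these.

\begin{itemize}
\item[(i)] For space-time white noise on an interval, it is enough that
$\sigma(u_0(x_0))\neq0$ at one point $x_0$. Absolute continuity is due to
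Pardoux and Zhang \cite{PZ}, and smoothness to Mueller and Nualart
\cite{MN}. The method of \cite{MN} was carried over to the real line in
\cite{CHN}, and to nonnegative homogeneous covariances on $\R^d$ in
\cite{CH}. It obtains negative moments for a linear equation from a
comparison theorem, tail bounds for suprema of stochastic convolutions,
and a sequence of stopping times. See \cite{FSY} for recent comparison
and strict positivity theorems in a general setting.

\item[(ii)] For a H\"older continuous nonhomogeneous covariance, Hu,
Nualart and Song \cite[Theorem 5.1]{HNS} assert the existence and
smoothness of the density under the condition
\begin{equation}\label{old}
q(x_0,x_0)>0\quad\text{and}\quad\sigma(u_0(x_0))\neq0
\qquad\text{for some }x_0\in\R^d .
\end{equation}
(We quote the arXiv version throughout.) They derive a Feynman-Kac
formula from Kunita's generalized It\^o formula, and combine it with a
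square root of $q$ and with the H\"older continuity of $u$ and of its
Malliavin derivative.
\end{itemize}

Our aim is to simplify the proof of (ii), but the statement must first be
corrected. Let $d=1$ and $q\equiv1$, so that the noise is a single
Brownian motion $B$, and take $b=0$, $\sigma(u)=u$, $u_0(x)=\sin x$. All
the hypotheses of \cite[Theorem 5.1]{HNS} hold, with $x_0=\pi/2$. Yet
\[
u(t,x)=e^{B_t-t}\sin x ,
\]
and $u(t,0)=0$ has no density. The error is in the last step of the
proof, where Jensen's inequality is applied to $z\mapsto|z|^{-p}$, a
function that is convex only on each half-line. That step requires
\begin{equation}\label{sign}
q(y,z)\,\sigma(u_0(y))\,\sigma(u_0(z))\ge0\qquad\text{for all }y,z\in\R^d .
\end{equation}
We replace (\ref{old}) by the requirement that $g\,\sigma(u_0)$ be
nonnegative and not identically zero for one function $g$ in the
reproducing kernel space of $q$. This is weaker than (\ref{old}) and
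(\ref{sign}) together. For covariances such as $e^{-|x-y|}$ it follows
from (\ref{old}) alone, and for the linear equation above, with a general
$u_0$, it is also necessary. Under this condition Theorem \ref{main}
gives both conclusions of \cite[Theorem 5.1]{HNS}. No other hypothesis is
strengthened, and $q$ need only be continuous.

The idea of the proof is as follows. Let $U$ solve a linear heat equation
with multiplicative noise of bounded covariance and a nonnegative source.
Stopping the noise and drift integrals in the mild formula for $U(t,x)$
at time $r$ gives a real semimartingale $M_r$ that ends at $U(t,x)$.
It\^o's formula for $(M^-)^3$ shows that $U\ge0$. The drift and the
diffusion coefficient of $M$ are then bounded by multiples of $M$ itself,
and It\^o's formula for $M^{-p}$ gives all negative moments. Finally, the
derivative of $u(t,x)$ in one direction, supported on a short initial
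time interval, is close to such a $U(t,x)$.

Several ingredients are borrowed. Testing the Malliavin derivative in one
direction near time zero, and concluding by Chebyshev's inequality, is
the scheme of \cite{MN}. It\^o's formula for a negative part is the usual
route to comparison theorems \cite{DP}, and smoothing by the heat kernel
in order to use the scalar formula appears, for example, in \cite{WYZ}.
Bounding the bracket of a positive martingale by its square is familiar
from directed polymers \cite{CaH}. Norms with an exponential weight in
time are used as in \cite{FK}. What we add is that one semimartingale
yields both positivity and negative moments, with no approximation of the
noise and no path regularity.

Section 2 fixes the notation and a moment inequality. Section 3 treats
the linear equation. Section 4 records routine properties of $u$, and
Section 5 contains the theorem and the examples. No result of \cite{HNS}
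is used.

\section{Preliminaries}

\subsection{Malliavin calculus}

Let $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $P_tf=p_t*f$. Throughout,
$q$ is continuous, symmetric and nonnegative definite, and satisfies the
two conditions below. Both are among the hypotheses of
\cite[Theorem 5.1]{HNS}, with $\gamma$ replaced by $\gamma\wedge0$.

\medskip\noindent
(\textbf{H1}) There is $\gamma\in(-1,0]$ such that, for every $T>0$,
\[
\sup_{x}\int_{\R^{2d}}p_t(x-y)p_t(x-z)|q(y,z)|\,dy\,dz\le C_T\,t^\gamma,
\qquad 0<t\le T.
\]
(\textbf{H2}) There is $\beta\in[0,2)$ such that
$q(y,y)\le C(1+|y|^\beta)$.

\medskip
Let $\HH$ be the Hilbert space obtained from $C_0^\infty(\R^d)$ and the
form $\langle\varphi,\psi\rangle_\HH=\iint\varphi(y)\psi(z)q(y,z)\,dy\,dz$.
The noise $W$ is an isonormal Gaussian process over
$\HH_\infty=L^2([0,\infty);\HH)$, with its augmented natural filtration.
Since $q$ is continuous, mollifiers centred at $y$ converge in $\HH$ to
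an element $\delta_y$, and $\langle\delta_y,\delta_z\rangle_\HH=q(y,z)$.
A function $\varphi$ with $\int|\varphi(y)|(1+|y|)\,dy<\infty$ is
identified with $\int\varphi(y)\delta_y\,dy\in\HH$. For $h\in\HH$ put
$g_h(y)=\langle h,\delta_y\rangle_\HH$. The functions $g_h$ form the
reproducing kernel space of $q$. They are continuous, and
\begin{equation}\label{gh}
\langle\varphi,h\rangle_\HH=\int_{\R^d}\varphi(y)g_h(y)\,dy,
\qquad |g_h(y)|\le C\|h\|_\HH(1+|y|).
\end{equation}

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm of a real or Hilbert
space valued random variable, and $D$ for the Malliavin derivative. The
Sobolev spaces $\DD^{k,p}$ carry the norms
$\|G\|_{k,p}=\sum_{j=0}^k\|D^jG\|_p$, and $\DD^\infty$ is their
intersection. Besides the chain rule and the rule for differentiating an
It\^o integral, we use the following facts
\cite[Lemma 1.5.3 and Section 2.1]{N}.

\begin{theorem}\label{crit}
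\begin{itemize}
\item[(a)] If $p>1$, $G_n\to G$ in $L^p$ and $\|G_n\|_{k,p}\le C$ for all
$n$, then $G\in\DD^{k,p}$ and $\|G\|_{k,p}\le C$.
\item[(b)] If $G\in\DD^{1,2}$ and $\|DG\|_{\HH_\infty}>0$ a.s., then $G$
has a density.
\item[(c)] If $G\in\DD^\infty$ and $E\|DG\|_{\HH_\infty}^{-p}<\infty$ for
all $p\ge1$, then $G$ has a $C^\infty$ density.
\end{itemize}
\end{theorem}

\subsection{Stochastic convolutions}

Fix $T>0$. Random fields on $[0,T]\times\R^d$ are always taken in
predictable versions. Set
\begin{align*}
IX(t,x)&=\int_0^t\!\!\int_{\R^d}p_{t-s}(x-y)X(s,y)\,dy\,ds,\\
JX(t,x)&=\int_0^t\!\!\int_{\R^d}p_{t-s}(x-y)X(s,y)\,W(ds,dy).
\end{align*}
For $p\ge2$, $0\le\alpha\le\frac14$ and a parameter $\kappa\ge1$, define
\[
N_{\alpha,p}(X)=\sup_{t\le T,\ x\in\R^d}
\frac{\|X(t,x)\|_p}{e^{\kappa t}\,w_\alpha(t,x)},
\qquad w_\alpha(t,x)=\exp\Big(\frac{\alpha|x|^2}{2T-t}\Big).
\]
Different values of $\kappa$ give equivalent norms. The weights with
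$\alpha>0$ are needed only because $q$ may be unbounded.

\begin{lemma}\label{conv}
For fields $X$ with values in a separable Hilbert space,
\[
N_{\alpha,p}(IX)+N_{\alpha,p}(JX)\le C\kappa^{-(1+\gamma)/2}N_{\alpha,p}(X),
\]
where $C$ does not depend on $\kappa$, $\alpha$ or $X$.
\end{lemma}

\begin{proof}
Let $N_{\alpha,p}(X)=1$. For $s<t$ the Cauchy-Schwarz inequality gives
$\frac{|y|^2}{2T-s}\le\frac{|x|^2}{2T-t}+\frac{|x-y|^2}{t-s}$, and hence
\[
p_{t-s}(x-y)\|X(s,y)\|_p\le2^{d/2}e^{\kappa s}\,w_\alpha(t,x)\,p_{2(t-s)}(x-y).
\]
Integrating, we get $N_{\alpha,p}(IX)\le2^{d/2}/\kappa$. The same bound,
Minkowski's inequality and (\textbf{H1}) give
\begin{equation}\label{bracket}
\Big\|\int_0^t\|p_{t-s}(x-\cdot)X(s,\cdot)\|^2ds\Big\|_{p/2}
\le Cw_\alpha(t,x)^2\int_0^t(t-s)^\gamma e^{2\kappa s}ds,
\end{equation}
where the inner norm is that of $\HH$ tensored with the range space of
$X$. The last integral is at most $C\kappa^{-1-\gamma}e^{2\kappa t}$, and
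Burkholder's inequality finishes the proof.
\end{proof}

Suppose that $a$ and $c$ are fields bounded by $L$. For $\kappa$ large,
depending only on $p,T,L$ and $q$, the operator $V\mapsto I(aV)+J(cV)$
has norm at most $\frac12$. Thus, if $N_{\alpha,p}(\Phi)<\infty$, there
is exactly one field $V$ of finite norm such that
\begin{equation}\label{lin}
V=\Phi+I(aV)+J(cV),\qquad\text{and}\qquad
N_{\alpha,p}(V)\le2N_{\alpha,p}(\Phi).
\end{equation}

\section{Negative moments for the linear equation}

\begin{theorem}\label{neg}
Let $a,c$ be fields bounded by $L$, with $c(s,y)^2q(y,y)\le K$ for all
$(s,y)$. Let $F\ge0$ be a bounded deterministic Borel function, and let
$U$ solve
\[
U=IF+I(aU)+J(cU).
\]
Then $U(t,x)\ge0$ a.s. for every $(t,x)$. If $IF(t,x)>0$, then for all
$p>0$,
\[
E\big[U(t,x)^{-p}\big]\le
\exp\big(pLt+\tfrac12p(p+1)Kt\big)\,\big(IF(t,x)\big)^{-p}.
\]
\end{theorem}

\begin{proof}
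By (\ref{lin}) with $\alpha=0$, each moment of $U$ is bounded on
$[0,T]\times\R^d$. Fix $(t,x)$ and consider, for $0\le r\le t$, the
continuous semimartingale
\[
M_r=IF(t,x)+\int_0^r\!\!\int_{\R^d}p_{t-s}(x-y)U(s,y)
\big[a(s,y)\,dy\,ds+c(s,y)W(ds,dy)\big].
\]
It runs from $M_0=IF(t,x)$ to $M_t=U(t,x)$. With $z^-=\max(-z,0)$, put
\[
A_r=P_{t-r}\big(|U(r,\cdot)|\big)(x),\qquad
S_r=P_{t-r}\big(U(r,\cdot)^-\big)(x).
\]
The drift of $M$ is at most $LA_r$ in absolute value. Since
$\|c(r,y)\delta_y\|_\HH^2\le K$, we also have
$d\langle M\rangle_r\le KA_r^2\,dr$. Now apply $P_{t-r}$ to the equation
for $U(r,\cdot)$. By the semigroup property and the stochastic Fubini
theorem,
\[
M_r-P_{t-r}\big(U(r,\cdot)\big)(x)=\int_r^tP_{t-s}\big(F(s,\cdot)\big)(x)\,ds\ge0 .
\]
As $|U|=U+2U^-$, it follows that for each $r<t$, almost surely,
\begin{equation}\label{key}
0\le A_r\le M_r+2S_r .
\end{equation}

\noindent\textbf{Step 1}.\quad
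On $\{M_r<0\}$, inequality (\ref{key}) bounds both $M_r^-$ and $A_r$ by
$2S_r$. Apply It\^o's formula to the $C^2$ function $z\mapsto(z^-)^3$.
The martingale term has mean zero by the moment bounds, so
\[
E\big(U(t,x)^-\big)^3\le3E\int_0^t\big[L(M_r^-)^2A_r+KM_r^-A_r^2\big]dr
\le24(L+K)\int_0^tES_r^3\,dr .
\]
Let $m(r)=\sup_{s\le r,\,y}E(U(s,y)^-)^3$. Jensen's inequality gives
$ES_r^3\le m(r)$. Since $(t,x)$ is arbitrary,
$m(t)\le24(L+K)\int_0^tm(r)\,dr$, and $m=0$ by Gronwall's lemma. Hence
$U\ge0$.

\medskip\noindent\textbf{Step 2}.\quad
Now $S_r=0$, so (\ref{key}) becomes $0\le A_r\le M_r$. For $\eta>0$,
It\^o's formula therefore gives
\[
E(M_r+\eta)^{-p}\le M_0^{-p}
+\big(pL+\tfrac12p(p+1)K\big)\int_0^rE(M_s+\eta)^{-p}\,ds .
\]
Apply Gronwall's lemma and let $\eta\downarrow0$.
\end{proof}

\section{Stochastic heat equation: Differentiability of the solution}

A solution of (\ref{spde}) is a field $u$ with
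$N_{0,2}(u)<\infty$ for every $T$ such that
\begin{equation}\label{mild}
u(t,x)=P_tu_0(x)+I\big(b(u)\big)(t,x)+J\big(\sigma(u)\big)(t,x).
\end{equation}
The next lemma is standard. We include the proof because the usual
references assume that the noise is homogeneous.

\begin{lemma}\label{sol}
Let $b,\sigma$ be $C^1$ with bounded derivatives, and let $u_0$ be
bounded and $\rho$-H\"older continuous. Put
$\theta=\frac12\min(\rho,1+\gamma)$. Then (\ref{mild}) has a unique
solution, and for every $p\ge2$,
\begin{equation}\label{start}
\sup_y\|u(s,y)-u_0(y)\|_p\le Cs^\theta,\qquad 0\le s\le T.
\end{equation}
Moreover, $\sup_{t\le T,\,x}\|u(t,x)\|_{1,p}<\infty$. For $h\in\HH$ and
$\eps>0$, the field
$V(t,x)=\langle Du(t,x),\one_{[0,\eps]}h\rangle_{\HH_\infty}$ satisfies
\begin{equation}\label{der}
V=I\big(\one_{[0,\eps]}\,g_h\,\sigma(u)\big)+I\big(b'(u)V\big)+J\big(\sigma'(u)V\big).
\end{equation}
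If $b,\sigma$ are $C^\infty$ and all their derivatives of order at least
one are bounded, then $u(t,x)\in\DD^\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{conv}, the right side of (\ref{mild}) is a contraction for
$N_{0,p}$ when $\kappa$ is large. So the Picard iterates $u^n$, started
at $P_tu_0$, converge to a unique solution, whose moments are bounded. We
have $|P_su_0-u_0|\le Cs^{\rho/2}$. At time $s$ the two integrals in
(\ref{mild}) have $L^p$ norms at most $Cs$ and, by (\ref{bracket}),
$Cs^{(1+\gamma)/2}$. This proves (\ref{start}).

Let $N^k_p(X)=\sup_{t\le T,\,x}e^{-\kappa t}\|X(t,x)\|_{k,p}$. When
$N^1_2(X)<\infty$, the differentiation rules \cite[Section 1.3]{N} read
\begin{equation}\label{comm}
D(IX)=I(DX),\qquad
D(JX)(t,x)=J(DX)(t,x)+\Gamma_{t,x}X,
\end{equation}
where $(\Gamma_{t,x}X)(s,y)=\one_{[0,t)}(s)p_{t-s}(x-y)X(s,y)$. By
iteration, $D^j(JX)(t,x)$ is the sum of $J(D^jX)(t,x)$ and $j$ terms,
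each with the same norm as $\Gamma_{t,x}D^{j-1}X$. These terms are
controlled by (\ref{bracket}), so Lemma \ref{conv} also holds for the
norms $N^k_p$. For $\phi=b$ or $\phi=\sigma$, the chain rule gives
$\|\phi(G)\|_{1,p}\le C(1+\|G\|_{1,p})$. In the smooth case, together
with H\"older's inequality, it also gives
\[
\|\phi(G)\|_{k,p}\le C\|G\|_{k,p}+C\big(1+\|G\|_{k-1,kp}\big)^k,\qquad k\ge2 .
\]
Argue by induction on $k$, for all $p$ at once, stopping at $k=1$ in the
$C^1$ case. For large $\kappa$ we obtain
$N^k_p(u^{n+1})\le C+\frac12N^k_p(u^n)$ with $C$ independent of $n$, so
that $\sup_nN^k_p(u^n)<\infty$. Theorem \ref{crit}(a) then gives
$N^k_p(u)<\infty$. Finally, (\ref{der}) follows by applying (\ref{comm})
to (\ref{mild}) and using (\ref{gh}).
\end{proof}

\section{Stochastic heat equation: Regularity of the density}

Our nondegeneracy condition is the following.

\medskip\noindent
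(\textbf{H3}) For some $h\in\HH$, the function $f=g_h\,\sigma(u_0)$ is
nonnegative and not identically zero.

\begin{theorem}\label{main}
Let $q$ be continuous, let $u_0$ be bounded and H\"older continuous, and
assume (\textbf{H1})--(\textbf{H3}). Let $t>0$ and $x\in\R^d$.
\begin{itemize}
\item[(1)] If $b$ and $\sigma$ are $C^1$ with bounded derivatives, then
the law of $u(t,x)$ is absolutely continuous.
\item[(2)] If $b$ and $\sigma$ are $C^\infty$ and all their derivatives
of order at least one are bounded, then $u(t,x)$ has a $C^\infty$
density.
\end{itemize}
\end{theorem}

\begin{proof}
Take $T=t$, normalize $\|h\|_\HH=1$, and fix $p\ge2$. Below,
$\eps\in(0,1)$ is small and constants do not depend on it. Put
\[
a=b'(u),\qquad c=\sigma'(u),\qquad F(s,y)=\one_{[0,\eps]}(s)f(y),
\]
and let $\chi$ be the indicator of $\{|y|\le R\}$, where
$R^2=32\,T\log(1/\eps)$. We compare the directional derivative $V$ in
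(\ref{der}) with the solution of
\[
U=I(\chi F)+I(aU)+J(\chi cU).
\]

\noindent\textbf{Step 1}.\quad
Choose a ball $O$ on which $f>0$. For small $\eps$ we have $\eps\le t/2$
and $\chi=1$ on $O$, so
\[
I(\chi F)(t,x)\ge\eps\min_{t/2\le\tau\le t}\int_Op_\tau(x-y)f(y)\,dy=c_0\,\eps,
\qquad c_0>0 .
\]
By (\textbf{H2}), Theorem \ref{neg} applies to $U$ with $K=C(1+R^\beta)$.
Since $\beta<2$, we have $K=o(\log(1/\eps))$. Hence $U(t,x)>0$ a.s., and
\begin{equation}\label{lower}
E\big[U(t,x)^{-p}\big]\le C\eps^{-p-1}.
\end{equation}

\noindent\textbf{Step 2}.\quad
The difference $V-U$ solves the equation in (\ref{lin}) with
\[
\Phi=I\big(\one_{[0,\eps]}\,g_h\,[\sigma(u)-\sigma(u_0)]\big)
+I\big((1-\chi)F\big)+J\big((1-\chi)cU\big).
\]
By (\ref{gh}) and (\ref{start}), the first term has $L^p$ norm at most
$C\eps^{1+\theta}(1+|y|)$ at any point $(s,y)$. For the other two, note
that $N_{1/8,p}(F)\le C$ by (\ref{gh}), and hence $N_{1/8,p}(U)\le C$ by
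Lemma \ref{conv} and (\ref{lin}). Moreover,
\[
(1-\chi)\,w_{1/8}\le e^{-R^2/(16T)}\,w_{1/4}=\eps^2w_{1/4}.
\]
So Lemma \ref{conv} gives $N_{1/4,p}(\Phi)\le C(\eps^{1+\theta}+\eps^2)$,
and (\ref{lin}) yields
\begin{equation}\label{error}
\|V(t,x)-U(t,x)\|_p\le C\eps^{1+\theta}.
\end{equation}

\noindent\textbf{Step 3}.\quad
We have $|V(t,x)|\le\|Du(t,x)\|_{\HH_\infty}$, because
$\one_{[0,\eps]}h$ has norm at most one. Put $\eta=\eps^{1+\theta/2}$. By
(\ref{lower}), (\ref{error}) and Chebyshev's inequality,
\begin{align*}
P\big(\|Du(t,x)\|_{\HH_\infty}\le\eta\big)
&\le P\big(U(t,x)\le2\eta\big)+P\big(|V(t,x)-U(t,x)|\ge\eta\big)\\
&\le C\eps^{p\theta/2-1}.
\end{align*}
As $p$ is arbitrary, this probability is $O(\eta^n)$ as $\eta\to0$, for
every $n$. Thus $\|Du(t,x)\|_{\HH_\infty}$ is a.s. positive and has
negative moments of all orders. Both assertions follow from Lemma
\ref{sol} and Theorem \ref{crit}.
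\end{proof}

If $q$ is bounded, one can take $\chi=1$ and $\alpha=0$ throughout, and
the last two terms of $\Phi$ disappear. This is the situation when $q$ is
uniformly H\"older continuous, since then
$q(x,x)\le C+\iint p_1(x-y)p_1(x-z)|q(y,z)|\,dy\,dz$.

We now compare (\textbf{H3}) with (\ref{old}). Case (a) below contains
(\ref{sign}), as one sees by fixing one variable at $x_0$. Case (b) puts
no restriction on the sign of $\sigma(u_0)$.

\begin{corollary}
Theorem \ref{main} holds with (\ref{old}) in place of (\textbf{H3}) in
each of the following cases.
\begin{itemize}
\item[(a)] The function $y\mapsto q(x_0,y)\sigma(u_0(y))$ does not change
sign.
\item[(b)] For some $C$ and $n$, and all $\varphi\in C_0^\infty(\R^d)$,
\[
\int_{\R^d}|\widehat\varphi(\xi)|^2(1+|\xi|)^{-n}d\xi\le C\|\varphi\|_\HH^2 .
\]
This holds, for instance, if $q(x,y)-e^{-|x-y|}$ is nonnegative definite.
\end{itemize}
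\end{corollary}

\begin{proof}
In case (a), take $h=\sigma(u_0(x_0))\delta_{x_0}$. In case (b), let
$g\in C_0^\infty(\R^d)$. By Plancherel's identity the functional
$\varphi\mapsto\int\varphi g$ is bounded for $\|\cdot\|_\HH$, so $g=g_h$
for some $h\in\HH$. Take for $g$ a nonnegative bump supported close to
$x_0$, multiplied by $\sigma(u_0(x_0))$. For the last assertion, recall
that the Fourier transform of $e^{-|x|}$ is a positive multiple of
$(1+|\xi|^2)^{-(d+1)/2}$.
\end{proof}

The following examples show that (\ref{old}) is not sufficient in
general. In both, $B$ is a real Brownian motion.

\begin{example}\rm
Let $q\equiv1$, $b=0$ and $\sigma(u)=u$. Then $W(dt,dy)=dB_t\,dy$, and
\[
u(t,x)=e^{B_t-t/2}\,P_tu_0(x).
\]
The functions $g_h$ are the constants, so (\textbf{H3}) says that $u_0$
does not change sign and is not identically zero. If (\textbf{H3}) fails,
then $P_tu_0$ has a zero $x$ for every small $t$, and $u(t,x)=0$ there.
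For this equation, therefore, (\textbf{H3}) is necessary and sufficient
for $u(t,x)$ to have a density for all $t>0$ and all $x$. Condition
(\ref{old}) only asks that $u_0\not\equiv0$.
\end{example}

\begin{example}\rm
Let $d=1$, $b=0$, $\sigma\equiv1$, $u_0=0$ and $q(x,y)=k(x)k(y)$, where
$k(x)=xe^{-x^2}$. Then (\ref{old}) holds at every $x_0\neq0$, and
\[
u(t,x)=\int_0^tP_{t-s}k(x)\,dB_s .
\]
Since $k$ is odd, $u(t,0)=0$. So (\ref{old}) is insufficient even when
$\sigma$ is a nonzero constant and $q$ is a Schwartz function.
\end{example}

\end{document}
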